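\documentclass[twoside,centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathscr{V}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Op}{\mathrm{Op}}
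\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathtt{Ass}}
\newcommand{\Tree}{\mathtt{Tree}}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tot}{tot}

\begin{document}

\title[Non-symmetric operads beyond the monoid axiom]
{Homotopy theory of non-symmetric operads beyond the monoid axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when non-symmetric operads inherit a model structure from the base category. Under a standard smallness assumption, they do so for all sets of colours exactly when all enriched diagram categories do. This condition is strictly weaker than the monoid axiom. Over a pointed base, one-coloured operads inherit a model structure exactly when monoids do. We also find all coloured operads in sets whose algebras inherit a model structure whenever the monoid axiom holds.
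\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The usual way of doing homotopy theory with an algebraic structure in a monoidal model category $\V$ is to declare a morphism to be a weak equivalence, or a fibration, when all its components are. If these classes define a model structure, we call it the \emph{projective} model structure. An operad is \emph{admissible} if its category of algebras has one.

The standard tool for constructing such model structures is the \emph{monoid axiom} of Schwede and Shipley. It requires that transfinite compositions of push-outs of morphisms $X\otimes j$, with $X$ any object and $j$ a trivial cofibration, be weak equivalences. This suffices for monoids and modules \cite{SS00}, and for enriched diagrams \cite[Theorem 6.1]{SS03}. Muro proved that it also suffices for the category $\Op(\V)$ of non-symmetric operads, provided $\V$ is cofibrantly generated by morphisms with presentable sources \cite[Theorem 1.1]{Mur11}.

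Algebras over non-symmetric operads were treated in \cite{Har10,Mur11,Mur17} and, with colours, in \cite{PS18}. Batanin and Berger extended Muro's theorem to algebras over tame polynomial monads in compactly generated model categories \cite[Theorem 8.1]{BB17}. Batanin, De Leger and White extended it further to quasi-tame ones \cite{BDW23}. All these results assume the monoid axiom, or conditions implying it. Otherwise the available methods give only semi-model structures \cite{Hov98,Spi01}, or need extra data such as an interval and a monoidal fibrant replacement functor \cite{BM03}.

We replace these sufficient conditions, both on the base category and on the algebraic structure, with exact ones. Let $\Cof$ be the class of cofibrations of $\V$. Instead of presentability we use the following weaker condition, which also holds in compactly generated model categories in the sense of \cite{BB17}.
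\begin{itemize}
\item[(S)] There are sets $I$ and $J$ of generating cofibrations and generating trivial cofibrations whose sources are small relative to $\cell(\V\otimes\Cof)$.
\end{itemize}
We say that $\V$ satisfies the \emph{diagram axiom} if, for every small $\V$-category $\cR$, the category $\Fun(\cR,\V)$ of $\V$-functors has the projective model structure. Under (S), this follows from the monoid axiom.

\begin{thm}\label{main}
Let $\V$ be a cofibrantly generated closed symmetric monoidal model category satisfying {\rm(S)}. The following statements are equivalent.
\begin{enumerate}
\item $\V$ satisfies the diagram axiom.
\item For every set $C$, the category $\Op_C(\V)$ of $C$-coloured non-symmetric operads in $\V$ has the projective model structure.
\end{enumerate}
If they hold, then each $\Op_C(\V)$, and in particular $\Op(\V)$, is cofibrantly generated, and it is right proper (resp.~combinatorial) if $\V$ is.
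\end{thm}

This is strictly stronger than Muro's theorem. In Proposition \ref{abelian} we construct a combinatorial $\V$, with abelian underlying category and cofibrant unit, which satisfies the diagram axiom but not the monoid axiom.

For the converse with a single colour we consider two conditions. Here $*$ is the final object of $\V$.
\begin{itemize}
\item[(B)] A morphism $f$ is a weak equivalence whenever $f\amalg\id_*$ is.
\item[(T)] Transfinite compositions of weak equivalences lying in $\cell(\V\otimes\Cof)$ are weak equivalences.
\end{itemize}
Every pointed $\V$ satisfies (B), and every compactly generated $\V$ satisfies (T).

\begin{thm}\label{onecolour}
Let $\V$ be as in Theorem \ref{main}. If {\rm(B)} or {\rm(T)} holds, then $\Op(\V)$ has the projective model structure if and only if $\V$ satisfies the diagram axiom. Moreover:
\begin{enumerate}
\item Under {\rm(B)}, this happens if and only if the category of monoids in $\V$ has the projective model structure, and also if and only if the category of left modules over each monoid has it.
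\item Under {\rm(T)}, this happens if and only if $\V$ satisfies the monoid axiom.
\end{enumerate}
\end{thm}

The first assertion is false if we assume neither (B) nor (T), see Proposition \ref{lattice}. The familiar base categories satisfy (T), and our examples separating the two axioms are built for that purpose. In the familiar setting, the new information is that the monoid axiom is necessary.

We now turn to the algebraic structure. Let $P$ be a coloured symmetric operad in sets, and let $P_*$ be the enveloping operad of the final $P$-algebra. We call $P$ \emph{strongly $\Sigma$-free} if no operation of $P_*$ is fixed by a non-trivial permutation of its inputs. Section \ref{trees} gives an elementary description of this condition. An operad in $\V$ is \emph{graded by $P$} if it is split, compatibly with all the structure, into summands indexed by the operations of $P$ (Definition \ref{graded}).

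\begin{thm}\label{class}
The following statements about a coloured symmetric operad $P$ in sets are equivalent.
\begin{enumerate}
\item $P$ is strongly $\Sigma$-free.
\item For every $\V$ as in Theorem \ref{main} satisfying the diagram axiom, all operads in $\V$ graded by $P$ are admissible.
\item $P$ is admissible in every combinatorial closed symmetric monoidal model category satisfying the monoid axiom.
\item $P$ is admissible in chain complexes of abelian groups.
\item $P$ is admissible in chain complexes over $\FF_p$ for every prime $p$.
\end{enumerate}
\end{thm}

Batanin, De Leger and White conjectured that quasi-tameness is the best possible hypothesis for admissibility of a polynomial monad \cite[Introduction]{BDW23}. Theorem \ref{class} gives the best possible hypothesis, and it is strictly weaker than quasi-tameness, see Remark \ref{quasitame}. The theorem contains the existence statements for tame and quasi-tame polynomial monads cited above. We do not study left properness.

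Our proofs rest on a linearization. Given a relative cell complex of algebras $A\to B$, we consider all tensor powers of $B$ at once. They form a diagram over an enriched category which depends only on $A$, and $A\to B$ becomes a relative cell complex of such diagrams (Theorem \ref{linear}). The push-out product axiom absorbs all products of cells.

\bigskip

\noindent\textbf{Notation.} The category $\V$ is complete, cocomplete and closed symmetric monoidal, with unit $\unit$ and initial object $0$. We write $f\odot g$ for the push-out product. A monoidal model category is only required to satisfy the push-out product axiom. For a class of morphisms $K$, we denote by $\cell(K)$ the class of relative $K$-cell complexes, i.e.~of transfinite compositions of push-outs of morphisms in $K$. It is closed under push-outs, transfinite compositions and coproducts. Finally, $\V\otimes K$ is the class of morphisms $X\otimes f$ with $X$ in $\V$ and $f\in K$.

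\section{Operads}\label{operads}

Unless otherwise stated, operads are symmetric and have a fixed set of colours $C$, and their morphisms are the identity on $C$. An operad $\cO$ has an object of operations $\cO(\bc;c)$ for each word $\bc=c_1\cdots c_m$ in $C$, $m\geq0$, and each $c\in C$. The group $\Sigma_\bc\subset\Sigma_m$ of permutations fixing the word $\bc$ acts on the right of $\cO(\bc;c)$. Operads in sets are regarded as operads in $\V$ by means of the functor $S\mapsto\coprod_S\unit$.

The category $\Alg(\cO)$ of $\cO$-algebras in $\V$ is complete and cocomplete. Its limits and filtered colimits are computed in $\V^C$, and it is locally presentable if $\V$ is \cite[\S3]{PS18}. The initial algebra is $\cO(\emptyset;-)$. We denote by $\cF_c\colon\V\to\Alg(\cO)$ the left adjoint of evaluation at $c$, and for a class $K$ of morphisms in $\V$ we put
$$K_\cO=\{\cF_c(u)\,;\,c\in C,\ u\in K\}.$$
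A small $\V$-category $\cR$ is an operad with only unary operations. In this case $\Alg(\cR)=\Fun(\cR,\V)$, all colimits are computed objectwise, and $\cF_a(X)=\cR(a,-)\otimes X$.

\begin{defn}
The \emph{enveloping operad} $\cO_A$ of an $\cO$-algebra $A$ is defined by the following universal property. A morphism $\cO_A\to\cE$ is the same as a morphism $\cO\to\cE$ together with an $\cO$-algebra morphism $A\to\cE(\emptyset;-)$.
\end{defn}

Enveloping operads exist in any cocomplete closed symmetric monoidal category. They satisfy $\cO_A(\emptyset;-)=A$, and there is an equivalence
\begin{equation}\label{under}
\Alg(\cO_A)\simeq A\downarrow\Alg(\cO)
\end{equation}
compatible with the forgetful functors to $\V^C$, see \cite[\S1]{BM09} and \cite[\S4]{PS18}.

\begin{lem}\label{change}
If $L$ is a strong symmetric monoidal left adjoint between cocomplete closed symmetric monoidal categories, then $L(\cO_A)\cong(L\cO)_{LA}$.
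\end{lem}

\begin{proof}
The right adjoint $R$ is lax symmetric monoidal, and the adjunction lifts to operads and algebras. Morphisms $L(\cO_A)\to\cE$ therefore correspond to pairs formed by a morphism $\cO\to R\cE$ and an $\cO$-algebra morphism $A\to R\cE(\emptyset;-)$. These correspond in turn to pairs formed by a morphism $L\cO\to\cE$ and an $L\cO$-algebra morphism $LA\to\cE(\emptyset;-)$.
\end{proof}

Let $\Fam(\V)$ be the category of set-indexed families $\{X_s\}_{s\in S}$ of objects of $\V$. A morphism to $\{Y_t\}_{t\in T}$ is a map $\phi\colon S\to T$ together with morphisms $X_s\to Y_{\phi(s)}$. This category is cocomplete. The colimit of a diagram of families is indexed by the colimit of the index sets, and its members are the colimits in $\V$ over the connected components of the category of elements of the diagram of index sets. It is closed symmetric monoidal, with tensor product and internal morphism objects
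$$\{X_s\otimes Y_t\}_{(s,t)\in S\times T},\qquad \Big\{\prod_{s\in S}\Hom(X_s,Y_{\phi(s)})\Big\}_{\phi\colon S\to T}.$$
The functors
$$\ind\colon\Fam(\V)\to\Set,\qquad\tot\colon\Fam(\V)\to\V,$$
sending $\{X_s\}_{s\in S}$ to $S$ and to $\coprod_s X_s$, respectively, are strong symmetric monoidal. They are also left adjoints. The right adjoint of $\ind$ sends $S$ to $\{*\}_{s\in S}$, and that of $\tot$ sends $X$ to the family $\{X\}$ with one member.

\begin{defn}\label{graded}
A \emph{grading} of an operad $\cO$ in $\V$ by an operad $P$ in sets is an operad $\tilde\cO$ in $\Fam(\V)$ with $\ind\tilde\cO=P$ and $\tot\tilde\cO\cong\cO$. We write $\cO(p)$ for the member indexed by an operation $p$ of $P$.
\end{defn}

Any operad in sets, regarded in $\V$, is graded by itself. Let $\Ass_C$ be the operad such that $\Ass_C(c_1\cdots c_m;c)$ is the set of linear orders on $\{1,\dots,m\}$. A $C$-coloured non-symmetric operad in $\V$ has the same algebras as its symmetrization, which is graded by $\Ass_C$. This applies in particular to $\V$-categories.

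\begin{lem}\label{envgraded}
If $\cO$ is graded by $P$ and $A$ is an $\cO$-algebra, then $\cO_A$ is graded by the enveloping operad $P_*$ of the final $P$-algebra in sets.
\end{lem}

\begin{proof}
The one-member families $\{A(c)\}$ form an $\tilde\cO$-algebra $\tilde A$, with $\tot\tilde A=A$ and $\ind\tilde A=*$. By Lemma \ref{change}, $\tilde\cO_{\tilde A}$ is a grading of $\cO_A$ by $P_*$.
\end{proof}

\section{Trees}\label{trees}

Let $P$ be an operad in sets. The usual presentation of enveloping operads by coequalizers describes $P_*(\bc;c)$ as a quotient of $\coprod_{\bd}P(\bc\bd;c)$, where $\bd$ runs over all words. We call the inputs corresponding to $\bd$ \emph{dummy}. The equivalence relation is generated by two moves:
\begin{itemize}
\item permuting the dummy inputs;
\item replacing $p$ with $p\circ_ip'$, where the input $i$ of $p$ is dummy and all inputs of $p'$ are declared to be dummy.
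\end{itemize}
Notice that $P_*(\emptyset;c)$ is a singleton for each colour $c$.

\begin{defn}
An operad $P$ in sets is \emph{$\Sigma$-free} if $\Sigma_\bc$ acts freely on $P(\bc;c)$ for all $\bc$ and $c$. It is \emph{strongly $\Sigma$-free} if $P_*$ is $\Sigma$-free.
\end{defn}

The second condition implies the first, since there is a morphism $P\to P_*$.

\begin{lem}\label{order}
Suppose that each operation of $P$ carries a linear order on its set of inputs, compatibly with permutations. Assume that the inputs of $p$ other than $i$ always have the same relative order in $p\circ_ip'$ as in $p$. Then $P$ is strongly $\Sigma$-free.
\end{lem}

\begin{proof}
Neither move changes the order of the inputs which are not dummy. We thus get a $\Sigma_\bc$-equivariant map from $P_*(\bc;c)$ to the set of linear orders on those inputs, on which $\Sigma_\bc$ acts freely.
\end{proof}

The category $\Op_C(\V)$ is the category of algebras over an operad $\Tree_C$ in sets, see \cite[\S1.5]{BM07}, \cite[\S9]{BB17} and \cite[\S9]{PS18}. Its colours are the profiles $(\bc;c)$. An operation is an isomorphism class of planted planar trees with leaves, with edges coloured by $C$ and numbered inner vertices. The inputs are the inner vertices, each with the profile given by its adjacent edges. The output is the profile given by the leaves and the root. The composition $T\circ_iT'$ replaces the $i^{\text{th}}$ inner vertex of $T$ with the tree $T'$.

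\begin{prop}\label{treefree}
The operads $\Ass_C$ and $\Tree_C$ are strongly $\Sigma$-free.
\end{prop}

\begin{proof}
Lemma \ref{order} applies to $\Ass_C$ with the tautological orders. For $\Tree_C$ we use the path order of \cite[\S3]{Mur11}. Given different inner vertices $v$ and $w$, we have $v\prec w$ if $v$ lies on the path from the root to $w$, or if the paths from the root to $v$ and to $w$ separate with the former going to the left. Replacing a third vertex $x$ with a tree preserves each of these two relations. This is clear unless the paths separate at $x$. In that case they leave the inserted tree through two leaves which are in the same order as the corresponding incoming edges of $x$.
\end{proof}

\begin{rem}
The operad whose algebras are one-coloured \emph{symmetric} operads is $\Sigma$-free but not strongly $\Sigma$-free. Take a tree with a dummy binary vertex carrying two vertices of arity $0$. Substituting the transposition into the dummy vertex exchanges the other two. Compare the counterexample in \cite{Hin03}.
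\end{rem}

\section{The tensor powers of an algebra}\label{powers}

In this section $\cE$ is an arbitrary operad in $\V$. Its PROP, or monoidal envelope, is the symmetric monoidal $\V$-category $\bE$ whose objects are the words in $C$, with concatenation as tensor product, and with
$$\bE(c_1\cdots c_m,d_1\cdots d_n)=\coprod_{\phi\colon\{1,\dots,m\}\to\{1,\dots,n\}}\ \bigotimes_{j=1}^n\cE(\bc|_{\phi^{-1}(j)};d_j).$$
In particular $\bE(\bc,c)=\cE(\bc;c)$. The group $\Sigma_\bc$ acts on the object $\bc$ by symmetry isomorphisms. Monoidal envelopes are a known tool for computing free algebras, see \cite[\S2.2.4]{Lur17} and \cite{BL26}.

We endow $\M=\Fun(\bE,\V)$ with the Day convolution product $\circledast$, and write $h_\bc=\bE(\bc,-)$. We use the following facts \cite{Day70}. The category $\M$ is complete, cocomplete and closed symmetric monoidal, with unit $h_\emptyset$. There are natural isomorphisms
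\begin{equation}\label{day}
(h_\bc\otimes X)\circledast(h_\bd\otimes Y)\cong h_{\bc\bd}\otimes(X\otimes Y),
\end{equation}
compatible with the associativity and symmetry constraints. Commutative monoids in $\M$ are the same as lax symmetric monoidal $\V$-functors $\bE\to\V$.

An $\cE$-algebra $B$ defines a strong symmetric monoidal $\V$-functor
$$B^\otimes\colon\bE\longrightarrow\V,\qquad B^\otimes(c_1\cdots c_m)=B(c_1)\otimes\cdots\otimes B(c_m),$$
and hence a commutative monoid in $\M$. For the initial algebra we obtain $h_\emptyset$.

\begin{lem}\label{adjoint}
The functor $B\mapsto B^\otimes$, from $\Alg(\cE)$ to commutative monoids in $\M$, preserves colimits. It takes $\cF_c(X)$ to the free commutative monoid $\Sym(h_c\otimes X)$, naturally in $X$.
\end{lem}

\begin{proof}
A lax symmetric monoidal $\V$-functor $N$ defines an $\cE$-algebra $N^\flat=\{N(c)\}_{c\in C}$, with structure morphisms
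$$\cE(\bc;c)\otimes N(c_1)\otimes\cdots\otimes N(c_m)\longrightarrow\bE(\bc,c)\otimes N(\bc)\longrightarrow N(c).$$
A monoidal transformation $B^\otimes\to N$ restricts to an algebra morphism $f\colon B\to N^\flat$. It is determined by $f$, since its component at $\bc$ must be
$$B(c_1)\otimes\cdots\otimes B(c_m)\xrightarrow{\ f\otimes\cdots\otimes f\ }N(c_1)\otimes\cdots\otimes N(c_m)\longrightarrow N(\bc).$$
Conversely, for any algebra morphism $f$, these composites are compatible with the monoidal structures. They are natural with respect to symmetries, with respect to the operations $\cE(\bc;c)$, and hence with respect to tensor products of operations. Each summand of $\bE(\bc,\bd)$ consists of a symmetry followed by such a tensor product, so they are $\V$-natural.

Thus $(-)^\otimes$ is left adjoint to $(-)^\flat$. Both $\cF_c(X)^\otimes$ and $\Sym(h_c\otimes X)$ represent the functor $N\mapsto\V(X,N(c))$.
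\end{proof}

We need the standard filtration of push-outs of commutative monoids, see \cite[proof of Theorem 3.2 and Appendix B]{Whi17} or \cite[\S7]{Har10}. It holds in any complete and cocomplete closed symmetric monoidal category.

\begin{lem}\label{filtration}
Let $g$ be a morphism in $\M$, and let $N\to N'$ be a push-out of $\Sym(g)$ in the category of commutative monoids. Then the underlying morphism in $\M$ is the composition of a sequence $N=N_0\to N_1\to\cdots$, where $N_{m-1}\to N_m$ is a push-out of $N\circledast(g^{\odot m}/\Sigma_m)$.
\end{lem}

Suppose now that $\V$ is a monoidal model category. Let $K$ be either the class of cofibrations or the class of trivial cofibrations. In both cases $K\odot K\subset K$. Let $\cG_K$ be the class of morphisms in $\M$ of the form
$$h_\bc\otimes_Gu,$$
where $G\subset\Sigma_\bc$ is a subgroup and $u$ is a morphism of $G$-objects in $\V$ whose underlying morphism belongs to $K$.

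\begin{lem}\label{absorb}
If $e\colon h_\emptyset\to N$ is in $\cell(\cG_K)$ and $g\in\cG_K$, then $N\circledast g\in\cell(\cG_K)$.
\end{lem}

\begin{proof}
By \eqref{day},
$$(h_\bc\otimes_Gu)\odot(h_\bd\otimes_Hv)\cong h_{\bc\bd}\otimes_{G\times H}(u\odot v),$$
so $\cG_K\odot\cG_K\subset\cG_K$. If $e$ is a transfinite composition of push-outs of morphisms $e_\alpha$, then $e\odot g$ is a transfinite composition of push-outs of the morphisms $e_\alpha\odot g$, because $\circledast$ preserves colimits in each variable. Hence $e\odot g\in\cell(\cG_K)$. Since $h_\emptyset$ is the unit, $N\circledast g$ is a push-out of $g$ followed by $e\odot g$.
\end{proof}

The following induction is modelled on the proof that cofibrations of commutative monoids forget to cofibrations under the strong commutative monoid axiom \cite[\S3]{Whi17}.

\begin{prop}\label{cells}
Let $B_0$ be the initial $\cE$-algebra. If $B_0\to B$ is a relative $K_\cE$-cell complex, then $B_0^\otimes\to B^\otimes$ is a relative $\cG_K$-cell complex in $\M$.
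\end{prop}

\begin{proof}
Let $\{B_\alpha\}$ be the given continuous sequence, where $B_\alpha\to B_{\alpha+1}$ is a push-out of some $\cF_c(u)$ with $u\in K$. The sequence $\{B^\otimes_\alpha\}$ is continuous in $\M$, by Lemma \ref{adjoint} and because filtered colimits of commutative monoids are computed in $\M$. We show by transfinite induction that all its steps are in $\cell(\cG_K)$.

Assume this for the steps before $\alpha$, so that $h_\emptyset=B_0^\otimes\to B_\alpha^\otimes$ is in $\cell(\cG_K)$. By Lemmas \ref{adjoint} and \ref{filtration}, $B_\alpha^\otimes\to B_{\alpha+1}^\otimes$ is a countable composition of push-outs of the morphisms $B_\alpha^\otimes\circledast g_m$, $m\geq1$, where
$$g_m=(h_c\otimes u)^{\odot m}/\Sigma_m\cong h_{c\cdots c}\otimes_{\Sigma_m}u^{\odot m}\in\cG_K.$$
These morphisms are in $\cell(\cG_K)$ by Lemma \ref{absorb}.
\end{proof}

\section{The relevant enriched category}\label{relevant}

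The cells in Proposition \ref{cells} involve quotients by finite groups. A grading by a $\Sigma$-free operad allows us to remove them. In this section $\V$ is a monoidal model category.

\begin{thm}\label{linear}
Let $\cO$ be an operad in $\V$ graded by a strongly $\Sigma$-free operad $P$. Let $A$ be an $\cO$-algebra and $c$ a colour. There exist a small $\V$-category $\cR$, an object $r$ of $\cR$, and a functor
$$\Lambda\colon A\downarrow\Alg(\cO)\longrightarrow\Fun(\cR,\V)$$
with the following properties.
\begin{enumerate}
\item $\Lambda(B)(r)=B(c)$, naturally in $B$.
\item Let $K$ be the class of cofibrations or the class of trivial cofibrations. If $A\to B$ is a relative $K_\cO$-cell complex, then $\Lambda(A)\to\Lambda(B)$ is a relative $K_\cR$-cell complex.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\cE=\cO_A$ and $Q=P_*$. The operad $Q$ is $\Sigma$-free, and $\cE$ is graded by $Q$ by Lemma \ref{envgraded}. Let $\bE$ and $\bQ$ be their PROPs. The construction of the PROP, carried out in $\Fam(\V)$, commutes with $\ind$ and $\tot$. Hence there are decompositions
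$$\bE(\bc,\bd)=\coprod_{\phi\in\bQ(\bc,\bd)}\bE_\phi$$
such that composition is given by morphisms $\bE_\psi\otimes\bE_\phi\to\bE_{\psi\phi}$, identities by morphisms $\unit\to\bE_{\id}$, and the symmetry $\sigma\in\Sigma_\bc$ by a morphism $\unit\to\bE_\sigma$.

The objects of $\cR$ are the operations $q\in Q(\bc;c)=\bQ(\bc,c)$, for all words $\bc$. Given $q\colon\bc\to c$ and $q'\colon\bd\to c$, we set
$$\cR(q,q')=\coprod_{\substack{\phi\in\bQ(\bc,\bd)\\ q'\phi=q}}\bE_\phi .$$
Composition and identities are those of $\bE$. There is a $\V$-functor $\pi\colon\cR\to\bE$ sending $q\colon\bc\to c$ to $\bc$, given on morphism objects by inclusion of summands. Restriction along $\pi$ defines a functor $\pi^*\colon\M\to\Fun(\cR,\V)$ which preserves colimits and tensors with objects of $\V$. Using \eqref{under}, we define
$$\Lambda(B)=\pi^*(B^\otimes),\qquad r=\id_c.$$
Then (1) is clear.

For fixed $q'\colon\bd\to c$, each $\phi\in\bQ(\bc,\bd)$ satisfies $q'\phi=q$ for exactly one $q$. Therefore
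$$\pi^*h_\bc\cong\coprod_{q\in Q(\bc;c)}\cR(q,-).$$
This is an isomorphism of $\V$-functors, since $q''\psi=q'$ implies $q''(\psi\phi)=q'\phi$. A permutation $\sigma\in\Sigma_\bc$ acts by precomposition, and maps the summand indexed by $q$ isomorphically onto the summand indexed by $q\sigma$. Any subgroup $G\subset\Sigma_\bc$ acts freely on $Q(\bc;c)$, so
$$\pi^*(h_\bc\otimes_Gu)\cong\coprod_{q}\cR(q,-)\otimes u,$$
where $q$ runs over a set of representatives of the $G$-orbits. Thus $\pi^*$ takes $\cG_K$, and hence $\cell(\cG_K)$, into $\cell(K_\cR)$.

Under \eqref{under}, $A$ is the initial $\cE$-algebra and the free $\cE$-algebra functors are $A\amalg\cF_d(-)$, $d\in C$. A relative $K_\cO$-cell complex with source $A$ is therefore a relative $K_\cE$-cell complex. Now (2) follows from Proposition \ref{cells}.
\end{proof}

\begin{cor}\label{transfer}
Let $\V$ be as in Theorem \ref{main}, and let $\cO$ be an operad in $\V$ graded by a strongly $\Sigma$-free operad. The following statements are equivalent.
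\begin{enumerate}
\item $\cO$ is admissible.
\item Every morphism of $\cO$-algebras factors as a weak equivalence followed by a fibration.
\item Relative $J_\cO$-cell complexes are weak equivalences.
\end{enumerate}
They hold if $\V$ satisfies the diagram axiom. When they hold, $\Alg(\cO)$ is cofibrantly generated by $I_\cO$ and $J_\cO$, and it is right proper (resp.~combinatorial) if $\V$ is.
\end{cor}

\begin{proof}
Clearly (1) implies (2). A relative $J_\cO$-cell complex has the left lifting property with respect to fibrations. It is therefore a retract of the weak equivalence in any factorization as in (2), so (2) implies (3).

By Theorem \ref{linear}, the components of a relative $\Cof_\cO$-cell complex belong to $\cell(\V\otimes\Cof)$. Evaluation at a colour preserves filtered colimits, so by (S) the sources of $I_\cO$ and $J_\cO$ are small relative to $\cell(\Cof_\cO)$. Given this smallness, the transfer theorem \cite[Lemma 2.3]{SS00} states that (3) implies the existence of the projective model structure, generated by $I_\cO$ and $J_\cO$. Right properness is inherited because pull-backs are computed in $\V^C$, and local presentability was recalled in Section \ref{operads}.

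Finally, assume the diagram axiom. Let $A\to B$ be a relative $J_\cO$-cell complex and $c$ a colour, and apply Theorem \ref{linear} with $K$ the class of trivial cofibrations. The morphism $\Lambda(A)\to\Lambda(B)$ has the left lifting property with respect to objectwise fibrations, so it is a trivial cofibration in $\Fun(\cR,\V)$. Its component at $r$ is $A(c)\to B(c)$, which is therefore a weak equivalence.
\end{proof}

By Proposition \ref{treefree}, this corollary applies to $\Op_C(\V)$, to monoids, and to the categories $\Fun(\cR,\V)$. In the last case (3) is an immediate consequence of the monoid axiom, since colimits are computed objectwise. This recovers the known fact that the monoid axiom implies the diagram axiom.

\section{Proof of Theorems \ref{main} and \ref{onecolour}}

In this section $\V$ satisfies the hypotheses of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
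Corollary \ref{transfer} for $\Tree_C$ shows that (1) implies (2) and the final assertion.

Assume (2), and let $\cR$ be a small $\V$-category with set of objects $C$. A $\V$-functor $M\colon\cR\to\V$ defines a $C$-coloured non-symmetric operad $\Phi(M)$ with
$$\Phi(M)(\emptyset;a)=M(a),\qquad\Phi(M)(a;b)=\cR(a,b),$$
and with the initial object in all arities $\geq2$. Given $f\colon M\to M'$, factor $\Phi(f)$ as a weak equivalence $\Phi(M)\to\mathcal N$ followed by a fibration $\mathcal N\to\Phi(M')$. The first morphism makes $\mathcal N(\emptyset;-)$ a $\V$-functor on $\cR$. The resulting factorization $M\to\mathcal N(\emptyset;-)\to M'$ of $f$ is $\V$-natural, because $\Phi(f)$ is the identity in arity $1$. Hence $\Fun(\cR,\V)$ satisfies Corollary \ref{transfer} (2).
\end{proof}

\begin{prop}\label{monoids}
Assume {\rm(B)}. Suppose that the category of monoids in $\V$ has the projective model structure, or that the category of left modules over each monoid has it. Then $\V$ satisfies the diagram axiom.
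\end{prop}

\begin{proof}
Let $\cR$ be a small $\V$-category. For a $\V$-functor $M\colon\cR\to\V$, put
$$\Psi(M)=\unit\amalg\coprod_{a,b}\cR(a,b)\amalg\coprod_aM(a)\amalg*.$$
We make this object a monoid as follows. The first summand is the unit. On $\cR(b,c)\otimes\cR(a,b)$ and $\cR(a,b)\otimes M(a)$ the product is given by composition and by the action. On any other tensor product of two summands different from the first, it is the unique morphism to the last summand. This product is associative, since a triple product not involving the first summand is either composable or lands in $*$ for both bracketings.

Let $R=\Psi(0)$, where $0$ is the initial $\V$-functor, and let $f\colon M\to M'$ be a relative $J_\cR$-cell complex. Then $\Psi(f)$ is a morphism of monoids under $R$. Under either hypothesis we obtain a factorization of $\Psi(f)$ in left $R$-modules,
$$\Psi(M)\xrightarrow{\ i\ }N\xrightarrow{\ q\ }\Psi(M'),$$
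with $i$ a weak equivalence and $q$ a fibration.

The identity $\unit\to\cR(a,a)\to R$ of an object $a$ acts idempotently on any left $R$-module $N$. Let $N_a$ be the retract of $N$ splitting this idempotent. The action of $R$ makes $a\mapsto N_a$ a $\V$-functor $N_\bullet$, functorially in $N$. Being retracts of $i$ and $q$, the morphisms $i_a$ are weak equivalences and the morphisms $q_a$ are fibrations. Moreover,
$$\Psi(M)_a=\coprod_b\cR(b,a)\amalg M(a)\amalg*,$$
and the inclusions of the summands $M(a)$ define a $\V$-natural transformation $\iota\colon M\to\Psi(M)_\bullet$. We similarly have $\iota'$ for $M'$.

Since $f$ has the left lifting property with respect to $q_\bullet$, there is a morphism $\ell\colon M'\to N_\bullet$ with $\ell f=i_\bullet\iota$ and $q_\bullet\ell=\iota'$. Consider the commutative diagram
$$\xymatrix@C=45pt{
M(a)\amalg{*}\ar[r]\ar[d]_{f(a)\amalg\id}&\Psi(M)_a\ar[r]^-{\rho}\ar[d]^{i_a}&M(a)\amalg{*}\ar[d]^{f(a)\amalg\id}\\
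M'(a)\amalg{*}\ar[r]^-{(\ell(a),\,i_a|_*)}&N_a\ar[r]^-{\rho'q_a}&M'(a)\amalg{*}}$$
where the unlabelled arrow is the inclusion, and $\rho$ and $\rho'$ collapse the summands $\cR(b,a)$ to $*$. Both rows compose to the identity. Hence $f(a)\amalg\id_*$ is a weak equivalence, and so is $f(a)$ by (B). This proves Corollary \ref{transfer} (3) for $\cR$.
\end{proof}

\begin{prop}\label{onestep}
Suppose that $\Op(\V)$ has the projective model structure. Then, for any object $X$ and any trivial cofibration $j\colon U\to U'$, all push-outs of $X\otimes j$ are weak equivalences.
\end{prop}

\begin{proof}
Consider a push-out square
$$\xymatrix{X\otimes U\ar[r]^{X\otimes j}\ar[d]_\alpha&X\otimes U'\ar[d]^{\alpha'}\\ Y\ar[r]^f&Y'}$$
We define a non-symmetric operad $\cO$ by the table
$$\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&\geq7\\ \hline
\cO(n)&0&\unit&0&X&U&*&Y&*
\end{array}$$
Compositions involving $\cO(1)$ are unit constraints. All compositions $\cO(3)\otimes\cO(4)\to\cO(6)$ and $\cO(4)\otimes\cO(3)\to\cO(6)$ are given by $\alpha$, up to symmetry. The remaining ones have initial source or final target. The associativity relations hold, since a composite of three operations of arities $\geq3$ has arity $\geq7$. We define $\cO'$ in the same way from $\alpha'$. The morphisms $j$ and $f$ yield a morphism $\cO\to\cO'$, which we factor as a weak equivalence $i\colon\cO\to\mathcal N$ followed by a fibration $q\colon\mathcal N\to\cO'$.

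Choose $\ell\colon U'\to\mathcal N(4)$ with $\ell j=i(4)$ and $q(4)\ell=\id$. The composite
$$X\otimes U'\xrightarrow{\ i(3)\otimes\ell\ }\mathcal N(3)\otimes\mathcal N(4)\xrightarrow{\ \circ_1\ }\mathcal N(6)$$
restricts to $i(6)\alpha$ on $X\otimes U$, and its composite with $q(6)$ is $\alpha'$. Together with $i(6)$, it defines $s\colon Y'\to\mathcal N(6)$ such that $sf=i(6)$ and $q(6)s=\id$. Since $q(6)i(6)=f$, we conclude that $f$ is a retract of the weak equivalence $i(6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecolour}]
The diagram axiom gives the projective model structure on $\Op(\V)$ by Theorem \ref{main}, and on modules over any monoid by definition.

Suppose that $\Op(\V)$ has the projective model structure. A morphism of monoids is a morphism of operads concentrated in arity $1$. Factoring it in $\Op(\V)$ and taking arity $1$ parts, we see that monoids satisfy Corollary \ref{transfer} (2), so they also have the projective model structure. Under (B), all the claimed equivalences now follow from Proposition \ref{monoids}. Under (T), Proposition \ref{onestep} implies the monoid axiom, which implies the diagram axiom.
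\end{proof}

\section{Proof of Theorem \ref{class}}

Let $\Ch(k)$ be the category of chain complexes over a commutative ring $k$, with the projective model structure. It is combinatorial and satisfies the monoid axiom \cite{SS00}. For an operation $q\in P_*(\bc;c)$, we denote by $H_q\subset\Sigma_\bc$ its stabilizer. The next result extends the classical obstruction for commutative algebras in positive characteristic to all operads in sets.

\begin{prop}\label{chains}
An operad $P$ in sets is admissible in $\Ch(k)$ if and only if the order of $H_q$ is invertible in $k$ for every operation $q$ of $P_*$.
\end{prop}

\begin{proof}
Let $A$ be a $P$-algebra in $\Ch(k)$, and let $\cF(X)$ be the free $P$-algebra on a family $X$ in $\Ch(k)^C$. By \eqref{under}, $A\amalg\cF(X)$ is the free $P_A$-algebra on $X$. By Lemma \ref{envgraded}, its component of colour $c$ is
\begin{equation}\label{coproduct}
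A(c)\oplus\bigoplus_{q}P_A(q)\otimes_{H_q}\big(X(c_1)\otimes\cdots\otimes X(c_m)\big).
\end{equation}
Here $q\in P_*(c_1\cdots c_m;c)$ runs over the operations with output $c$ and $m\geq1$, up to permutation of the inputs.

Suppose that all the orders are invertible. If the complexes in $X$ are contractible, then each summand indexed by $q$ is a retract of the contractible complex $P_A(q)\otimes X(c_1)\otimes\cdots\otimes X(c_m)$. Hence $A\to A\amalg\cF(X)$ is a quasi-isomorphism. The generating trivial cofibrations of $\Ch(k)$ have zero source and contractible target, and quasi-isomorphisms are closed under transfinite compositions. Thus $P$ is admissible by \cite[Lemma 2.3]{SS00}.

Conversely, suppose that $P$ is admissible, and that some $H_q$ contains an element $\sigma$ whose order is a prime $p$ not invertible in $k$. Composing $q$ with the constants of $P_*$ at the inputs fixed by $\sigma$, we may assume that $\sigma$ fixes none of the $m\geq1$ inputs of $q$.

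Let $A$ be the linearization of the final $P$-algebra in sets. By Lemma \ref{change}, $P_A$ is the linearization of $P_*$. Let $D_x$ and $D_y$ be the contractible complexes with bases $\{x,dx\}$ and $\{y,dy\}$, where $|x|=2$ and $|y|=1$. Put $X(d)=D=D_x\oplus D_y$ for all colours $d$. Then $A\to A\amalg\cF(X)$ is a trivial cofibration, so the complex of coinvariants $(D^{\otimes m})_{H_q}$ is acyclic by \eqref{coproduct}.

Let $T\subset\{1,\dots,m\}$ be empty if $p$ is odd, and an orbit of $\sigma$ if $p=2$. Let $D_T\subset D^{\otimes m}$ be the tensor product with $D_y$ in the positions of $T$ and $D_x$ elsewhere. Let $G\subset H_q$ be the stabilizer of $T$, which contains $\sigma$. The complex $Z=(D_T)_G$ is a direct summand of $(D^{\otimes m})_{H_q}$, hence it is acyclic.

Denote by $\xi$ the generator of $D_T$ in its top degree $t$. We have $\sigma\xi=\epsilon\xi$, with $\epsilon=1$ for $p$ odd and $\epsilon=-1$ for $p=2$. Write $d\xi=\xi_1+\cdots+\xi_m$, where $\xi_i$ is the term in which the $i^{\text{th}}$ factor is differentiated. Then $\sigma\xi_i=\epsilon\xi_{\sigma(i)}$. If $w$ is the sum of the $\xi_i$ over a set of representatives of the orbits of $\sigma$, then
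$$d\xi=\sum_{s=0}^{p-1}(\epsilon\sigma)^sw.$$

If $p=2$, then $Z_t\cong k/2k\neq0$ is generated by $[\xi]$, and $d[\xi]=[w]-[w]=0$. This contradicts acyclicity.

If $p$ is odd, then $Z_t\cong k$ is generated by $[\xi]$, and $d[\xi]=p[w]$. The complex $Z$ is obtained by extension of scalars from the same construction over $\ZZ$. There it is degreewise a sum of copies of $\ZZ$ and $\ZZ/2$, since $G$ permutes a basis up to sign. Hence $p\,d[w]=0$ implies $d[w]=0$ over $\ZZ$, and therefore over $k$. By acyclicity, $[w]=d(\lambda[\xi])=\lambda p[w]$ for some $\lambda\in k$. Then $(1-\lambda p)[\xi]$ is a cycle of top degree, so $1=\lambda p$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Corollary \ref{transfer} shows that (1) implies (2). Since $P$ is graded by itself, combinatorial model categories satisfy (S), and the monoid axiom implies the diagram axiom, (2) implies (3). Statements (4) and (5) are special cases of (3). By Proposition \ref{chains}, each of them forces all the groups $H_q$ to be trivial, which is (1).
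\end{proof}

\begin{rem}\label{quasitame}
Finitary polynomial monads $T$ correspond to $\Sigma$-free operads in sets \cite{BB17}. The classifier $T^{T+1}$ is a category whose objects are operations with some inputs declared to be dummy, and whose morphisms are given by substitution into the dummy inputs. The monad is \emph{quasi-tame} if the fundamental groupoid of this category is equivalent to a discrete one \cite[Definition 4.19]{BDW23}. Quasi-tame monads are admissible in $\Ch(\ZZ)$ \cite[\S4]{BDW23}, so they are strongly $\Sigma$-free by Theorem \ref{class}.

The converse fails. Take three colours $a,b,c$, and the operad generated by $g\colon a\to a$ and $\mu\colon ab\to c$ with relations $g^2=\id$ and $\mu\circ_1g=\mu$. No operation has two inputs of the same colour, so this operad is strongly $\Sigma$-free. The component of the classifier containing $\mu$, with only the input $a$ dummy, is the group $\ZZ/2$. This operad is non-symmetric, so its admissibility under the usual hypotheses also follows from \cite{PS18}. Theorem \ref{class} shows what the actual obstruction is: a loop in the classifier matters only if it permutes the inputs which are not dummy.
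\end{rem}

\section{Two examples of base categories}

We first separate the diagram axiom from the monoid axiom.

\begin{prop}\label{abelian}
There is a combinatorial closed symmetric monoidal model category, with abelian underlying category and cofibrant unit, which satisfies the diagram axiom but not the monoid axiom.
\end{prop}

\begin{proof}
Fix a prime $p$. Let $\V$ be the category of quadruples of abelian groups $X=(X_0,X_1,X_2,X_3)$ with $pX_1=pX_2=0$, and put
$$(X\otimes Y)_n=\bigoplus_{i+j=n}X_i\otimes Y_j,\qquad0\leq n\leq3.$$
This is a locally presentable abelian category. The tensor product is symmetric and preserves colimits in each variable, so it is closed. We write $G[n]$ for the group $G$ placed in degree $n$. The unit is $\ZZ[0]$.

Put $G_0=\ZZ$, $G_1=0$, $G_2=\FF_p$ and $G_3=\QQ$, and let $I_n$ consist of the morphisms $0\to G_n[n]$ and $G_n[n]\to0$. A morphism $f$ has the right lifting property with respect to $I_n$ if and only if $\Hom(G_n,f_n)$ is bijective. We endow $\V$ with the product of the following four model structures.
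\begin{itemize}
\item In degree $n\neq2$, all morphisms are fibrations, the weak equivalences are the morphisms inverted by $\Hom(G_n,-)$, and the cofibrations are generated by $I_n$. The trivial cofibrations are the isomorphisms.
\item In degree $2$, all morphisms are trivial cofibrations and the fibrations are the isomorphisms.
\end{itemize}
The axioms follow from the small object argument, and $\V$ is cofibrantly generated by $I=\bigcup_nI_n$ and $J=I_2$. The push-out product of a morphism in $I_0$ and a morphism in $I_n$ is in $I_n$ or is the identity of $0$. All other push-out products of generators vanish, because $G_1=0$ and degrees greater than $3$ are discarded. Hence the push-out product axiom holds. The unit is cofibrant.

The tensor product of $\FF_p[1]$ and the trivial cofibration $\FF_p[2]\to0$ is $\FF_p[3]\to0$. Killing the socle of the Pr\"ufer group $\ZZ/p^\infty$ repeatedly, we exhibit $(\ZZ/p^\infty)[3]\to0$ as a countable composition of push-outs of that morphism. It is not a weak equivalence, since $\Hom(\QQ,\ZZ/p^\infty)\neq0$. Thus the monoid axiom fails.

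Let now $\cR$ be a small $\V$-category. Its degree $0$ part $\cR_0$ is a preadditive category, and $\cR_1$ is an $\cR_0$-bimodule. For a $\V$-functor $M$, the action defines a morphism
$$\theta_M\colon\cR_1\otimes_{\cR_0}M_2\longrightarrow M_3.$$
This is a natural transformation between colimit-preserving functors of $M$. It is invertible for $M=0$ and for $M=\cR(a,-)\otimes\FF_p[2]$. The naturality square of $\theta$ is therefore a push-out for every morphism in $J_\cR$, and hence for every relative $J_\cR$-cell complex $f$.

It follows that $f_3$ is objectwise a push-out of a homomorphism between groups killed by $p$. Its kernel and cokernel are then killed by $p$. Both $\Hom(\QQ,-)$ and $\Ext(\QQ,-)$ vanish on such groups, so $\Hom(\QQ,f_3)$ is bijective. Since $f_0$ and $f_1$ are isomorphisms, $f$ is a weak equivalence. The diagram axiom follows from Corollary \ref{transfer}.
\end{proof}

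\begin{rem}
If we take $G_3=\ZZ$ instead, we still obtain a combinatorial monoidal model category, but $\FF_p[3]\to0$ is no longer a weak equivalence. By Proposition \ref{onestep}, $\Op(\V)$ then has no projective model structure. So the monoid axiom cannot simply be omitted from Muro's theorem.
\end{rem}

Our second example shows that Theorem \ref{onecolour} needs some hypothesis such as (B) or (T).

\begin{prop}\label{lattice}
There is a combinatorial closed symmetric monoidal model category $\V$ with cofibrant unit such that $\Op(\V)$ has the projective model structure but the diagram axiom fails.
\end{prop}

\begin{proof}
Let $\V$ be the poset whose elements are $\bot$, $\unit$, $\top$, and the \emph{pairs} $(g,k)\in\QQ_{>0}\times\NN$. The least element is $\bot$, the greatest is $\top$, and the only other strict relations are $(g,k)<(g,l)$ for $k<l$. This is a complete lattice, hence a locally presentable category. We define a commutative product with unit $\unit$ by
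$$\bot x=\bot,\qquad\top x=\top\quad(x\neq\bot),\qquad(g,k)(h,l)=(g+h,\max(k,l)).$$
It is associative and preserves all joins in each variable, so $\V$ is closed symmetric monoidal.

Put $g_n=1-2^{-n-1}$, and let $j_n$ be the morphism $(g_n,n)\to(g_n,n+1)$, $n\geq0$. Besides the identities, we declare that:
\begin{itemize}
\item the weak equivalences are the morphisms whose target is a pair;
\item the cofibrations are the $j_n$ and the morphisms with target $\unit$ or $\top$;
\item the fibrations are the morphisms whose source is not of the form $(g_n,n)$.
\end{itemize}
The weak equivalences are the morphisms inverted by the monotone map $\V\to\{0<1<2\}$ sending $\unit$ to $1$, $\top$ to $2$, and everything else to $0$. In particular they satisfy the two-out-of-three property, and both factors of a weak equivalence are weak equivalences. The fibrations are exactly the morphisms with the right lifting property with respect to the $j_n$. Any other morphism is some $j_n$ followed by a fibration. A morphism with target $\unit$ or $\top$ has the left lifting property with respect to trivial fibrations, since a trivial fibration with target $\unit$ or $\top$ is an identity. These observations give the lifting and factorization axioms, so $\V$ is a combinatorial model category with cofibrant unit.

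The push-out product with $\bot\to\unit$ leaves a morphism unchanged. The push-out product of $x\to\top$ and a morphism which is not an identity has target $\top$, and it is an identity if that morphism is some $j_n$. Finally, $j_m\odot j_n$ is the identity of $(g_m+g_n,\max(m,n)+1)$. This proves the push-out product axiom.

We next show that the diagram axiom fails. Put $g_\infty=1$. Let $\cR$ have objects $\NN\cup\{\infty\}$, with $\cR(m,n)$ equal to $(g_n-g_m,0)$ if $m<n$, to $\unit$ if $m=n$, and to $\bot$ otherwise. Consider the $\V$-functor $M(n)=(g_n,0)$. A weak equivalence from $M$ to a fibrant $\V$-functor would have target $n\mapsto(g_n,k_n)$, with $k_0\leq k_1\leq\cdots\leq k_\infty$ in $\NN$ and $k_n\neq n$ for all finite $n$. By induction $k_n>n$ for all finite $n$, which is impossible.

It remains to consider $\Op(\V)$. An operad is a sequence $\cO$ in $\V$ with $\unit\leq\cO(1)$ and $\cO(m)\cO(n)\leq\cO(m+n-1)$ for $m\geq1$ and $n\geq0$. It suffices to construct a weak equivalence $\cO\leq\bar\cO$ with $\bar\cO$ fibrant. Indeed, any relative cell complex $\cO\leq\cO'$ on the generating trivial cofibrations then satisfies $\cO\leq\cO'\leq\bar\cO$, by the lifting property. It is therefore a weak equivalence, and Corollary \ref{transfer} applies.

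Let $F$ be the set of arities $n$ such that $\cO(n)$ is a pair, say $\cO(n)=(d_n,k_n)$. If $\cO(0)=\unit$, then $\cO(n)\leq\cO(n-1)\leq\cdots\leq\unit$ for all $n$, so $F$ is empty and we take $\bar\cO=\cO$. Assume that $\cO(0)\neq\unit$. For $m,n\in F$, write $m\rightsquigarrow n$ if $\cO(m)$ is one of the two factors of a composition with target $\cO(n)$, and the other factor $\cO(n-m+1)$ is not $\bot$. That factor is then $\unit$ or a pair, so $d_m\leq d_n$. If moreover $m>n$, then $m=n+1$, the other factor is $\cO(0)=(d_0,k_0)$, and $d_n=d_m+d_0$.

Along a chain of relations $\rightsquigarrow$ ending at $n$, the arity can thus drop only by $1$ at a time. It does so at most $d_n/d_0$ times if $0\in F$, and never otherwise. Hence the set $F_n$ of arities from which $n$ can be reached by such a chain, including $n$ itself, is finite.

For each $m\in F$ choose $k'_m\geq k_m$ such that $k'_m>l$ if $d_m=g_l$. Define
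$$\bar\cO(n)=\Big(d_n,\max_{m\in F_n}k'_m\Big)\quad\text{if }n\in F,\qquad\bar\cO(n)=\cO(n)\quad\text{otherwise}.$$
The inequality for a composition in $\bar\cO$ is trivial if a factor is $\bot$ or the target is $\top$, and it is the same as for $\cO$ if both factors are $\unit$. In all other cases it holds because $m\rightsquigarrow n$ implies $F_m\subset F_n$. Thus $\bar\cO$ is an operad. It is fibrant by the choice of the $k'_m$, and $\cO\leq\bar\cO$ is a weak equivalence.
\end{proof}

\begin{thebibliography}{BDW23}

\bibitem[BB17]{BB17}
M.~A. Batanin and C.~Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. \textbf{32} (2017), 148--253.

\bibitem[BDW23]{BDW23}
M.~Batanin, F.~De~Leger, and D.~White, \emph{Quasi-tame substitudes and the Grothendieck construction}, \texttt{arXiv:2311.07322}, 2023.

\bibitem[BL26]{BL26}
M.~Blans and S.~Linskens, \emph{Free algebras via monoidal envelopes}, \texttt{arXiv:2605.03150}, 2026.

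\bibitem[BM03]{BM03}
C.~Berger and I.~Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. \textbf{78} (2003), no.~4, 805--831.

\bibitem[BM07]{BM07}
C.~Berger and I.~Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math., vol. 431, Amer. Math. Soc., 2007, pp.~31--58.

\bibitem[BM09]{BM09}
C.~Berger and I.~Moerdijk, \emph{On the derived category of an algebra over an operad}, Georgian Math. J. \textbf{16} (2009), no.~1, 13--28.

\bibitem[Day70]{Day70}
B.~Day, \emph{On closed categories of functors}, Reports of the Midwest Category Seminar IV, Lecture Notes in Math., vol. 137, Springer, 1970, pp.~1--38.

\bibitem[Har10]{Har10}
J.~E. Harper, \emph{Homotopy theory of modules over operads and non-$\Sigma$ operads in monoidal model categories}, J. Pure Appl. Algebra \textbf{214} (2010), no.~8, 1407--1434.

\bibitem[Hin03]{Hin03}
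V.~Hinich, \emph{Erratum to ``Homological algebra of homotopy algebras''}, \texttt{arXiv:math/0309453}, 2003.

\bibitem[Hov98]{Hov98}
M.~Hovey, \emph{Monoidal model categories}, \texttt{arXiv:math/9803002}, 1998.

\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's web page.

\bibitem[Mur11]{Mur11}
F.~Muro, \emph{Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol. \textbf{11} (2011), 1541--1599, \texttt{arXiv:1101.1634}.

\bibitem[Mur17]{Mur17}
F.~Muro, \emph{Correction to the articles ``Homotopy theory of nonsymmetric operads'', I--II}, Algebr. Geom. Topol. \textbf{17} (2017), 3837--3852.

\bibitem[PS18]{PS18}
D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018), no.~3, 559--601.

\bibitem[Spi01]{Spi01}
M.~Spitzweck, \emph{Operads, algebras and modules in general model categories}, \texttt{arXiv:math/0101102}, 2001.

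\bibitem[SS00]{SS00}
S.~Schwede and B.~E. Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. (3) \textbf{80} (2000), no.~2, 491--511.

\bibitem[SS03]{SS03}
S.~Schwede and B.~E. Shipley, \emph{Equivalences of monoidal model categories}, Algebr. Geom. Topol. \textbf{3} (2003), 287--334.

\bibitem[Whi17]{Whi17}
D.~White, \emph{Model structures on commutative monoids in general model categories}, J. Pure Appl. Algebra \textbf{221} (2017), no.~12, 3124--3168.

\end{thebibliography}

\end{document}
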